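\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hypothesis}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ql}{\mathbb{Q}_{\ell}}
\newcommand{\Zl}{\mathbb{Z}_{\ell}}
\newcommand{\fl}{\mathbb{F}_{\ell}}
\newcommand{\gal}[1]{\Gamma_{#1}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\br}{\bar{\rho}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\kbar}{\overline{\kappa}}
\newcommand{\Ram}{\mathrm{Ram}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\LG}{{}^L G}
\newcommand{\hG}{\widehat{G^\vee}}
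\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Exceptional monodromy: a short proof]{Deformations of Galois representations and exceptional monodromy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Patrikis constructed geometric $\ell$-adic representations of $\Gal(\overline{\Q}/\Q)$ with exceptional monodromy groups for almost all $\ell$, using a level-raising technique of Khare and Ramakrishna. We give a short, self-contained proof of his theorem. The level is raised by one application of the \v{C}ebotarev density theorem, and a $2 \times 2$ determinant replaces both a computer calculation and Dynkin's classification. The proof works for every $\ell$ greater than twice the Coxeter number, gives open image, and allows any regular Hodge--Tate co-character in all five types.
\end{abstract}

\maketitle

\section{Introduction}
This paper gives a short proof of the main theorem of \cite{P2}, which constructs geometric Galois representations whose algebraic monodromy groups are exceptional. Like the original, the proof rests on the method of Ramakrishna (\cite{R1}, \cite{R2}), in which an odd mod $\ell$ representation is lifted to characteristic zero at the cost of allowing ramification at finitely many auxiliary primes.

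We first recall the statement. Write $\gal{F}$ for the absolute Galois group of a field $F$. Let $G$ be simply-connected of type $\mr{G}_2$, $\mr{F}_4$, $\mr{E}_6$, $\mr{E}_7$ or $\mr{E}_8$. Let $G^\vee$ be its (split, adjoint) dual group, $h$ the Coxeter number, and $\rho^\vee$ half the sum of the positive coroots of $G^\vee$. We put $\LG= G^\vee \rtimes \langle \theta \rangle$, where $\theta$ is the non-trivial pinned automorphism in type $\mr{E}_6$, and $\theta=1$ otherwise. A continuous homomorphism $\gal{\Q} \to \LG(\Ql)$ is \textit{geometric} if it is unramified almost everywhere and de Rham at $\ell$.

\begin{thm}[Theorems 1.2 and 5.1 of \cite{P2}]\label{old}
Let $\ell>4h-1$ be prime, with $\ell \neq 229, 269, 367$ in type $\mr{E}_8$. Then infinitely many non-conjugate geometric representations $\gal{\Q} \to \LG(\Ql)$ have Zariski-dense image. Outside type $\mr{E}_6$, their Hodge--Tate co-character can be taken to be $\rho^\vee$, or any other strictly dominant co-character congruent to $\rho^\vee$ modulo $\ell-1$.
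\end{thm}

We prove the following, which contains Theorem \ref{old}. Set $\hG= \ker(G^\vee(\Zl) \to G^\vee(\fl))$.

\begin{thm}\label{main}
Let $\ell>2h$ be prime, and let $\mu$ be a strictly dominant co-character of $G^\vee$. Then there are infinitely many non-conjugate geometric representations $\rho \colon \gal{\Q} \to \LG(\Zl)$ with Hodge--Tate co-character $\mu$ whose image contains $\hG$ and is Zariski-dense in $\LG$.
\end{thm}

Following \cite{P1} and \cite{P2}, we compose the mod $\ell$ representation of an elliptic curve with the principal homomorphism $\mr{PGL}_2 \to G^\vee$, and we look for a lift of the resulting $\br$ that escapes from the principal $\mr{PGL}_2$. Patrikis's idea is that ramification at an auxiliary prime forces such an escape. He obtains this ramification by generalizing an argument of Khare--Ramakrishna (\cite{KR}), which trades an unramified auxiliary prime for two new ones, and so must control three Selmer classes and a lift modulo $\ell^2$ at the same time. The underlying lifting theorem depends on a computer calculation (\cite[Lemma 7.6]{P1}). The monodromy group is then identified using an additional Steinberg prime and Dynkin's classification of the subgroups containing a principal $\mr{SL}_2$.

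Three observations shorten this route.
\begin{itemize}
\item Ramification can be forced before any Selmer group is considered. Given a finite set of primes $S$, there is one auxiliary prime at which \textit{every} lift modulo $\ell^2$ unramified outside $S$ violates Ramakrishna's local condition, because Frobenius has the wrong order (Proposition \ref{force}). A lift satisfying that condition must then ramify outside $S$.
\item The root vector at the last node of the Dynkin diagram generates the Lie algebra of $G^\vee$ under the principal $\mr{PGL}_2(\fl)$. This comes down to a $2 \times 2$ determinant (Lemma \ref{key}). The same lemma supplies the remaining auxiliary primes, and shows that ramification modulo $\ell^2$ at any one of them makes the image open.
\item If the elliptic curve has integral $j$-invariant, then inertia away from $\ell$ acts through groups of order prime to $\ell$. No local theory of residually unipotent ramification is then needed.
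\end{itemize}

The closest antecedent of the first observation is \cite[\S 3.3]{P2}, credited there to Khare and based on \cite{KR}: when the Selmer group is already zero, a prime is chosen at which the unique deformation violates the local condition. The second is a version of \cite[Lemma 7.6]{P1} for one well-chosen root; what we add is a proof by hand with no excluded primes, and the application to the image. The rest of the argument is known, and we include the proofs. The lifting formalism and the annihilation of Selmer groups are due to Ramakrishna, in the form given by Taylor (\cite{T}) and Patrikis. The local conditions come from \cite[\S 4]{P1}, and the condition imposed on the elliptic curve at $\ell$ comes from \cite[\S 4.1]{P2}, following Weston (\cite{W}). For $\br$ of maximal image, \cite[\S 3.2]{P2} also shows how to obtain ramification at \textit{all} primes of an auxiliary set. That refinement plays no part in Theorem \ref{old}, and we do not reprove it.

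Among later works, Fakhruddin--Khare--Patrikis (\cite{FKP}) prove a far more general lifting theorem, which already gives geometric lifts with open image once $\ell$ is sufficiently large, possibly over a larger coefficient ring. Its proof uses the doubling method and relative Selmer groups modulo high powers of $\ell$, and Nikoloski (\cite{N}) has extended the two-prime argument of \cite{KR} to that setting. Exceptional monodromy groups have also been realized in the cohomology of varieties (\cite{DR}, \cite{Y}, \cite{BCE}, \cite{KLM}). We make no such claim for the representations constructed here.

\section{Review of the lifting method}\label{review}
Throughout, $\ell>2h$; in particular $\ell \geq 13$. We write $\kappa$ for the $\ell$-adic cyclotomic character, which has Hodge--Tate weight $1$, and $\kbar$ for its reduction. For a prime $p$, we let $\gal{p} \supset I_p$ be decomposition and inertia groups, and $\Fr_p \in \gal{p}$ an arithmetic Frobenius element. For a finite set of primes $S$, $\gal{S}$ is the Galois group of the maximal extension of $\Q$ unramified outside $S \cup \{\infty\}$. We abbreviate $\dim_{\fl} H^i$ to $h^i$.

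\subsection{The principal homomorphism}
Fix a pinning $(B, T, \{X_i\})$ of $G^\vee$ over $\Zl$. Number the simple roots $\alpha_1, \ldots, \alpha_d$ as in \cite{B}, and let $(X_i, H_i, Y_i)$ be the corresponding $\mathfrak{sl}_2$-triples. Let $\fg$, $\fb$, $\ft$, $\fn$ be the Lie algebras \textit{over $\fl$} of $G^\vee$, $B$, $T$ and the unipotent radical of $B$. Since $\ell>5$, the Killing form $\langle \cdot, \cdot \rangle$ on $\fg$ is non-degenerate (\cite[I.4.8]{SS}). Root heights are less than $h$ in absolute value. Write $2\rho^\vee= \sum c_i \alpha_i^\vee$. The plates of \cite{B} give:
\[
\begin{array}{c|c|l|l}
 & h & \text{exponents} & c_1, \ldots, c_d \\ \hline
\mr{G}_2 & 6 & 1,5 & 6,10 \\
\mr{F}_4 & 12 & 1,5,7,11 & 22,42,30,16 \\
\mr{E}_6 & 12 & 1,4,5,7,8,11 & 16,22,30,42,30,16 \\
\mr{E}_7 & 18 & 1,5,7,9,11,13,17 & 34,49,66,96,75,52,27 \\
\mr{E}_8 & 30 & 1,7,11,13,17,19,23,29 & 92,136,182,270,220,168,114,58
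\end{array}
\]
The prime factors of the $c_i$ are less than $h$, so each $c_i$ is non-zero in $\fl$.

The principal homomorphism $\varphi \colon \mr{PGL}_2 \to G^\vee$ is defined over $\Zl$ (\cite[\S 2.4]{Se96}). It commutes with $\theta$, carries the upper triangular subgroup into $B$, and satisfies
\[
\varphi(\diag(t,1))= \rho^\vee(t), \qquad
d\varphi \begin{pmatrix} 0&1\\0&0 \end{pmatrix}= X:= \sum X_i, \qquad
d\varphi \begin{pmatrix} 0&0\\1&0 \end{pmatrix}= Y:= \sum c_i Y_i.
\]
The weights of $\mr{SL}_2$ on $\fg$ are at most $2h-2<\ell$. Thus $\fg$ is a semi-simple $\mr{SL}_2$-module, and it decomposes as it does in characteristic zero (\cite{K}):
\[
\fg= \bigoplus_m V_m, \qquad V_m \cong \mr{Sym}^{2m}(\fl^2) \otimes {\det}^{-m},
\]
where $m$ runs over the exponents. The $V_m$ are absolutely irreducible under $\mr{GL}_2(\fl)$, and they have distinct dimensions, all at least $3$. In particular $\theta$ acts on each $V_m$ by a sign, and this sign is $(-1)^{m+1}$. Outside type $\mr{E}_6$, this says that the exponents are odd. In type $\mr{E}_6$, $\varphi$ is also principal for the fixed subgroup $\mr{F}_4$ of $\theta$, so that $\fg^{\theta}= V_1 \oplus V_5 \oplus V_7 \oplus V_{11}$.

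\subsection{The residual representation}
Until \S \ref{application}, where they are constructed, we assume given the following data.

\begin{hypothesis}\label{hyp}
We have a continuous surjection $(\bar{r}, \epsilon) \colon \gal{\Q} \to \mr{GL}_2(\fl) \times \langle \theta \rangle$ such that $\det \bar{r}= \kbar$, and such that $\epsilon$ sends complex conjugation to $\theta$.
\end{hypothesis}

Let $K$ be the fixed field of its kernel, so that $\Gal(K/\Q)= \mr{GL}_2(\fl) \times \langle \theta \rangle$, and put
\[
\br= (\varphi \circ \bar{r}) \cdot \epsilon \colon \gal{\Q} \to \LG(\fl).
\]
We regard $\fg$ as a Galois module through $\br$. Its irreducible submodules are exactly the $V_m$, and the Killing form identifies its Tate dual with $\fg(1)$. Neither $\fg$ nor $\fg(1)$ has a trivial composition factor. Complex conjugation is conjugate to $(\diag(-1,1), \theta)$, so its trace on $V_m$ is $(-1)^m(-1)^{m+1}=-1$, and its invariants on $V_m$ have dimension $m$. Hence $\br$ is \textit{odd}:
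\[
h^0(\gal{\mathbb{R}}, \fg)= \sum m= \dim \fn.
\]
From now on $S$ denotes a finite set of primes containing all those ramified in $K$, among them $\ell$.

\subsection{Local conditions and Selmer groups}
For $n \geq 1$ we identify $\fg$ with the kernel of $G^\vee(\Z/\ell^{n+1}) \to G^\vee(\Z/\ell^n)$, writing $x \mapsto 1+\ell^n x$. Let $\Gamma$ be a local or global Galois group. The obstruction to extending a lift of $\br|_\Gamma$ modulo $\ell^n$ to one modulo $\ell^{n+1}$ lies in $H^2(\Gamma, \fg)$. If $\rho$ is one extension, the others are the twists $(1+\ell^n f)\rho$ by cocycles $f \in Z^1(\Gamma, \fg)$.

\begin{defn}\label{condition}
A \textit{local condition} $\mc{P}_p$ consists of a subspace $L_p \subset H^1(\gal{p}, \fg)$ and, for each $n \geq 1$, a non-empty set of lifts of $\br|_{\gal{p}}$ modulo $\ell^n$, called \textit{standard}, such that:
\begin{enumerate}
\item[(a)] reduction maps the standard lifts modulo $\ell^{n+1}$ onto the standard lifts modulo $\ell^n$;
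\item[(b)] each class in $L_p$ contains a cocycle $f$ such that, for all $n \geq 1$, twisting by $1+\ell^n f$ preserves the standard lifts modulo $\ell^{n+1}$.
\end{enumerate}
A lift modulo $\ell^n$ has \textit{type $\mc{P}_p$} if it is $\hG$-conjugate to a standard lift. A lift to $\Zl$ has type $\mc{P}_p$ if all of its reductions do.
\end{defn}

Twisting commutes with $\hG$-conjugation, and twisting by a coboundary is a $\hG$-conjugation. So the lifts of type $\mc{P}_p$ are preserved by every cocycle whose class lies in $L_p$.

For any collection $\mc{L}= \{L_p\}_{p \in S}$ of subspaces, let $H^1_{\mc{L}} \subset H^1(\gal{S}, \fg)$ consist of the classes restricting into $L_p$ for all $p \in S$. Define $H^1_{\mc{L}^\perp} \subset H^1(\gal{S}, \fg(1))$ in the same way from the annihilators $L_p^\perp$ under local duality. We use two consequences of Poitou--Tate duality (\cite[\S\S 8.6--8.7]{NSW}; see also \cite[\S 1]{T}). The first is the exact sequence
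\begin{equation}\label{PT}
H^1(\gal{S}, \fg) \to \bigoplus_{p \in S} H^1(\gal{p}, \fg)/L_p \to (H^1_{\mc{L}^\perp})^* \to H^2(\gal{S}, \fg) \to \bigoplus_{p \in S} H^2(\gal{p}, \fg).
\end{equation}
The second is Wiles's formula. Since $\br$ is odd and $\fg$, $\fg(1)$ have no global invariants, it reads
\begin{equation}\label{wiles}
h^1_{\mc{L}}- h^1_{\mc{L}^\perp}= \sum_{p \in S} \left( \dim L_p- h^0(\gal{p}, \fg) \right)- \dim \fn.
\end{equation}
When the $L_p$ come from local conditions $\mc{P}= \{\mc{P}_p\}_{p \in S}$, we write $H^1_{\mc{P}}$ and $H^1_{\mc{P}^\perp}$. We call $\mc{P}$ \textit{balanced} if the right-hand side of \eqref{wiles} is zero.

\begin{lemma}\label{lift}
If $H^1_{\mc{P}^\perp}=0$, then $\br$ has a lift $\gal{S} \to \LG(\Zl)$ of type $\mc{P}_p$ at every $p \in S$.
\end{lemma}
\begin{proof}
The first map in \eqref{PT} is surjective and the last is injective. Let $\rho_n$ be a lift modulo $\ell^n$ of the required local types, starting with $\rho_1= \br$. By (a), its obstruction class vanishes at each $p \in S$, so it vanishes, and $\rho_n$ extends to some $\rho'$ modulo $\ell^{n+1}$. By (a) again, there are local cocycles $f_p$ such that $(1+\ell^n f_p)\rho'|_{\gal{p}}$ has type $\mc{P}_p$. Choose $f \in Z^1(\gal{S}, \fg)$ such that the class of $f|_{\gal{p}}-f_p$ lies in $L_p$ for all $p \in S$. By (b), $\rho_{n+1}= (1+\ell^n f)\rho'$ has the required types. Now pass to the limit.
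\end{proof}

\section{Forcing ramification}\label{forcing}
\subsection{Ramakrishna primes}
We work with a single root, $\alpha= \alpha_d$, and write $X_\alpha= X_d$ and $H_\alpha= H_d$. Let $u_\alpha \colon \mathbb{G}_a \to G^\vee$ be the root homomorphism with derivative $X_\alpha$. Invariance of the Killing form gives
\begin{equation}\label{killing}
\langle H_\alpha, z \rangle= \alpha(z) \langle X_d, Y_d \rangle \quad \text{for $z \in \ft$}, \qquad \text{where } \langle X_d, Y_d \rangle \neq 0.
\end{equation}
Fix a generator $a$ of $\fl^\times$, and set $\sigma_0= (\diag(a,1), 1) \in \Gal(K/\Q)$.

A \textit{Ramakrishna prime} is a prime $q$ unramified in $K$, together with a choice of decomposition group for which $\Fr_q$ maps to $\sigma_0$. Then $q \equiv a \pmod \ell$ and $\br(\Fr_q)= \rho^\vee(a)$. Every lift of $\br|_{\gal{q}}$ factors through the quotient $\Zl \rtimes \widehat{\Z}$ of $\gal{q}$, which is generated by a tame inertia element $\tau_q$ and by $\Fr_q$, subject to $\Fr_q \tau_q \Fr_q^{-1}= \tau_q^q$. Call a lift $\rho$ modulo $\ell^n$ standard if
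\[
\rho(\Fr_q)= t \in T(\Z/\ell^n) \ \text{ with } \ \alpha(t)=q, \qquad \rho(\tau_q)= u_\alpha(x) \ \text{ with } \ x \in \ell\Z/\ell^n\Z.
\]
The subspace $W= \ker(\alpha|_{\ft}) \oplus \fl X_\alpha$ is a $\gal{q}$-stable direct summand of $\fg$. We put $L_q^{\Ram}= H^1(\gal{q}, W)$, and we let $L_q^{\un} \subset H^1(\gal{q}, \fg)$ be the space of unramified classes.

\begin{lemma}\label{ramlocal}
These data form a local condition, whose lifts we call \emph{of Ramakrishna type}. Moreover:
\begin{enumerate}
\item $\dim L_q^{\Ram}= h^0(\gal{q}, \fg)= d$, and $\dim (L_q^{\Ram}+L_q^{\un})= d+1$.
\item If $\psi \in Z^1(\gal{q}, \fg)$ and $\langle H_\alpha, \psi(\Fr_q) \rangle \neq 0$, then $[\psi] \notin L_q^{\Ram}$.
\item If $\phi \in Z^1(\gal{q}, \fg(1))$ and $\langle X_\alpha, \phi(\Fr_q) \rangle \neq 0$, then $[\phi] \notin L_q^{\Ram, \perp}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any pair $(t,x)$ as above, with $t$ lifting $\rho^\vee(a)$, satisfies the tame relation. Since the simple roots are coordinates on $T$, (a) follows.

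As $q \not\equiv 1 \pmod \ell$, both $H^1(\gal{q}, \fl)$ and $H^1(\gal{q}, \fl(1))$ are lines. The first is unramified, and the second is represented by cocycles vanishing at $\Fr_q$. Now $W \cong \fl^{d-1} \oplus \fl(1)$. So $L_q^{\Ram}$ has dimension $d$ and is represented by cocycles with $f(\Fr_q) \in \ker(\alpha|_{\ft})$ and $f(\tau_q) \in \fl X_\alpha$, which gives (b). Frobenius acts on a root space of height $i$ by $a^i \neq 1$, so $H^0(\gal{q}, \fg)= \ft$ and $L_q^{\un}= H^1(\gal{q}, \ft)$. This proves (1).

The map $\langle H_\alpha, \cdot \rangle \colon \fg \to \fl$ is $\gal{q}$-equivariant and kills $W$ by \eqref{killing}, which proves (2). The map $\langle X_\alpha, \cdot \rangle \colon \fg(1) \to \fl$ is the Tate dual of the inclusion $\fl(1) \cong \fl X_\alpha \subset \fg$. In (3) it sends $\phi$ to a non-zero class, so $\phi$ pairs non-trivially with $H^1(\gal{q}, \fl X_\alpha) \subset L_q^{\Ram}$.
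\end{proof}

\subsection{Raising the level}
The next proposition is the whole of the level-raising argument.

\begin{prop}\label{force}
There is a Ramakrishna prime $q_0 \notin S$ such that no lift $\rho_2 \colon \gal{S} \to \LG(\Z/\ell^2)$ of $\br$ is of Ramakrishna type at $q_0$.
\end{prop}
\begin{proof}
There are finitely many such lifts $\rho_2$, since $Z^1(\gal{S}, \fg)$ is finite. Let $M$ be the compositum of $K$ and the fields they cut out. Their restrictions to $\gal{K}$ embed $\Gal(M/K)$, equivariantly for $\gal{\Q}$, in a direct sum of copies of $\fg$. So $\Gal(M/K)$ is an $\ell$-group with no trivial composition factor as a Galois module.

Let $\zeta$ be a primitive $\ell^2$-th root of unity. Since $\zeta^\ell \in K$ and $\Gal(K/\Q)$ has no quotient of order $\ell$, the group $\Gal(K(\zeta)/K)$ has order $\ell$. As $\gal{\Q}$ acts trivially on it, $\zeta \notin M$. Thus $\Gal(M(\zeta)/M)$ is generated by an element $\gamma$ of order $\ell$.

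Lift $\sigma_0$, which has order $\ell-1$, to an element $\sigma \in \Gal(M(\zeta)/\Q)$ of order prime to $\ell$. By the \v{C}ebotarev density theorem there is a Ramakrishna prime $q_0 \notin S$ whose Frobenius in this group is $\gamma\sigma$. Then $q_0= \kappa(\gamma)\kappa(\sigma)$ has order divisible by $\ell$ in $(\Z/\ell^2)^\times$. On the other hand, for every $\rho_2$ the element $\rho_2(\Fr_{q_0})= \rho_2(\sigma)$ has order prime to $\ell$. It is therefore not conjugate to any $t \in T(\Z/\ell^2)$ with $\alpha(t)= q_0$.
\end{proof}

\subsection{Finding auxiliary primes: the last simple root}
We now explain the choice of $\alpha$.

\begin{lemma}\label{key}
Each of the linear forms $\langle H_\alpha, \cdot \rangle$ and $\langle X_\alpha, \cdot \rangle$ is non-zero on every non-zero $\gal{\Q}$-submodule of $\fg$. Consequently $X_\alpha$ generates $\fg$ as a $\gal{\Q}$-module.
\end{lemma}
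\begin{proof}
A non-zero submodule contains some $V_m$. Let $z$ span its zero weight space $V_m \cap \ft$, and let $z_i= \alpha_i(z)$ be the coordinates of $z$. Both $z$ and $[Y,z]$ lie in $V_m$, and
\[
\langle X_\alpha, [Y,z] \rangle= \langle [X_\alpha, Y], z \rangle= c_d \langle H_\alpha, z \rangle.
\]
By \eqref{killing}, the first assertion will follow if $z_d \neq 0$.

The element $[Y,[X,z]]= \sum c_i z_i H_i$ lies in $V_m \cap \ft$, so it equals $\nu z$ for some $\nu \in \fl$. Applying $\alpha_j$, we get
\begin{equation}\label{eigen}\tag{$*_j$}
(2c_j-\nu) z_j= -\sum_{i \text{ adjacent to } j} \alpha_j(H_i) c_i z_i,
\end{equation}
where every coefficient $\alpha_j(H_i)c_i$ on the right is non-zero in $\fl$. Suppose that $z_d=0$. In types $\mr{G}_2$ and $\mr{F}_4$ the Dynkin diagram is the path $1, \ldots, d$, and the equations $(*_d), \ldots, (*_2)$ give in turn $z_{d-1}= \cdots= z_1=0$, a contradiction.

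In type $\mr{E}_d$ the diagram is the path $1, 3, 4, \ldots, d$, with the node $2$ joined to $4$. The equations $(*_d), \ldots, (*_5)$ give $z_{d-1}= \cdots= z_4=0$, and the remaining four become
\[
c_2z_2+c_3z_3=0, \quad (2c_3-\nu)z_3= c_1z_1, \quad (2c_2-\nu)z_2=0, \quad (2c_1-\nu)z_1= c_3z_3.
\]
If $z_3=0$, the first two give $z=0$. So $z_3 \neq 0$, hence $z_2 \neq 0$, hence $\nu= 2c_2$. The second and fourth equations now show that $\ell$ divides
\[
4(c_1-c_2)(c_3-c_2)-c_1c_3=
\begin{cases}
-672= -2^5 \cdot 3 \cdot 7 & \text{in type $\mr{E}_6$,}\\
-3264= -2^6 \cdot 3 \cdot 17 & \text{in type $\mr{E}_7$,}\\
-24840= -2^3 \cdot 3^3 \cdot 5 \cdot 23 & \text{in type $\mr{E}_8$.}
\end{cases}
\]
All of these prime factors are less than $h$, which is again a contradiction.

Finally, $\langle X_\alpha, \cdot \rangle$ vanishes on the orthogonal complement of the submodule generated by $X_\alpha$. That complement is a submodule, so it is zero.
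\end{proof}

\begin{lemma}\label{h1}
$H^1(\Gal(K/\Q), \fg)= H^1(\Gal(K/\Q), \fg(1))= 0$.
\end{lemma}
\begin{proof}
The central element $\diag(a,a)$ acts on $\fg(1)$ by the scalar $a^2 \neq 1$, so the second group vanishes. For the first, let $f$ be a cocycle with values in $V_m$. Since $\sigma_0$ has order prime to $\ell$, we may assume $f(\sigma_0)=0$. Put $u= \left(\begin{smallmatrix} 1&1\\0&1 \end{smallmatrix}\right)$. From $\sigma_0 u \sigma_0^{-1}= u^a$ we get $\sigma_0 f(u)= f(u^a)$, and in the line $V_m/(u-1)V_m$ this reads $a^{-m}f(u)= af(u)$. As $m+1 \leq h< \ell-1$, it follows that $f(u) \in (u-1)V_m$. Thus $f$ is a coboundary on the Sylow $\ell$-subgroup $\langle u \rangle$, and hence on the whole group.
\end{proof}

For a finite set $Q$ of Ramakrishna primes disjoint from $S$, let $\mc{P}_Q$ be the collection on $S \cup Q$ obtained from $\mc{P}$ by adding the Ramakrishna conditions. If $\mc{P}$ is balanced, then so is $\mc{P}_Q$, by Lemma \ref{ramlocal}(1).

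\begin{prop}\label{kill}
If $\mc{P}$ is balanced and $H^1_{\mc{P}} \neq 0$, then there is a Ramakrishna prime $q \notin S$ such that $h^1_{\mc{P}_{\{q\}}}< h^1_{\mc{P}}$.
\end{prop}
\begin{proof}
Choose cocycles $\psi$ and $\phi$ representing non-zero classes in $H^1_{\mc{P}}$ and $H^1_{\mc{P}^\perp}$. They restrict to an equivariant homomorphism $(\psi, \phi) \colon \gal{K} \to \fg \oplus \fg(1)$. The element $\diag(a,a)$ acts on the two summands by the distinct scalars $1$ and $a^2$, so the image has the form $A \oplus A'(1)$ for submodules $A, A' \subset \fg$. Both are non-zero, by Lemma \ref{h1} and inflation-restriction.

As $\sigma$ runs over the lifts of $\sigma_0$ to $\gal{\Q}$, the pair $(\psi(\sigma), \phi(\sigma))$ runs over a coset of $A \oplus A'(1)$. By Lemma \ref{key} we may therefore choose $\sigma$ with
\[
\langle H_\alpha, \psi(\sigma) \rangle \neq 0 \qquad \text{and} \qquad \langle X_\alpha, \phi(\sigma) \rangle \neq 0.
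\]
Both cocycles factor through $\Gal(K'/\Q)$ for some finite Galois extension $K'/\Q$ containing $K$. Let $q \notin S$ be a Ramakrishna prime whose Frobenius agrees with $\sigma$ on $K'$. By Lemma \ref{ramlocal}, $\psi|_{\gal{q}} \notin L_q^{\Ram}$ and $\phi|_{\gal{q}} \notin L_q^{\Ram, \perp}$.

Let $\mc{L}$ consist of the subspaces $L_p$ for $p \in S$, together with $L_q^{\Ram}+L_q^{\un}$. Then $H^1_{\mc{P}_{\{q\}}} \subsetneq H^1_{\mc{L}}$, because of $\psi$. Since the annihilator of $L_q^{\un}$ consists of the unramified classes, we also have $H^1_{\mc{L}^\perp} \subsetneq H^1_{\mc{P}^\perp}$, because of $\phi$. Now \eqref{wiles} and Lemma \ref{ramlocal}(1) give
\[
h^1_{\mc{P}_{\{q\}}}< h^1_{\mc{L}}= h^1_{\mc{L}^\perp}+1 \leq h^1_{\mc{P}^\perp}= h^1_{\mc{P}}. \qedhere
\]
\end{proof}

Together, Propositions \ref{force} and \ref{kill} give the lifting theorem that we need.

\begin{thm}\label{raising}
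Assume Hypothesis \ref{hyp}, and let $\mc{P}= \{\mc{P}_p\}_{p \in S}$ be balanced. Then there are a finite set $Q$ of Ramakrishna primes, disjoint from $S$, and a lift $\rho \colon \gal{S \cup Q} \to \LG(\Zl)$ of $\br$ such that:
\begin{enumerate}
\item $\rho$ has type $\mc{P}_p$ at each $p \in S$, and Ramakrishna type at each $q \in Q$;
\item $\rho$ modulo $\ell^2$ is ramified at some prime of $Q$;
\item the image of $\rho$ contains $\hG$ and is Zariski-dense in $\LG$.
\end{enumerate}
\end{thm}
\begin{proof}
Start from $Q= \{q_0\}$, with $q_0$ as in Proposition \ref{force}, and use Proposition \ref{kill} to enlarge $Q$ until $h^1_{\mc{P}_Q}= h^1_{\mc{P}_Q^\perp}=0$. Lemma \ref{lift} gives a lift $\rho$ satisfying (1); write $\rho_n$ for its reduction modulo $\ell^n$. Since $\rho_2$ is of Ramakrishna type at $q_0$, it does not factor through $\gal{S}$. This proves (2).

For $n \geq 1$, let $A_n \subset \fg$ be the submodule of those $x$ for which $1+\ell^n x$ lies in the image of $\rho_{n+1}$. If $\rho_2$ is ramified at $q \in Q$, then $\rho_2(\tau_q)= 1+\ell b X_\alpha$ for some $b \in \fl^\times$, because $\hG$-conjugation fixes elements of this form. Hence $A_1= \fg$, by Lemma \ref{key}. We conclude as in \cite[IV.3.4]{Se68}. In a faithful matrix representation we have $(1+\ell^n Z)^\ell \equiv 1+\ell^{n+1}Z \pmod{\ell^{n+2}}$, so $A_n \subset A_{n+1}$. Thus $A_n= \fg$ for all $n$, and the image of $\rho$, being closed, contains $\hG$. This open subgroup is Zariski-dense in $G^\vee$, and $\epsilon$ is surjective, which proves (3).
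\end{proof}

\section{Two local deformation conditions}
It remains to find a balanced $\mc{P}$ whose lifts are geometric.

\subsection{$p= \ell$}
We use the following theorem of Perrin-Riou (\cite{PR}). Let $F/\Ql$ be finite, and let $V$ be an $\ell$-adic representation of $\gal{F}$. Suppose that $V$ has a stable, exhaustive and separated decreasing filtration such that inertia acts on $\mr{Fil}^j V/\mr{Fil}^{j+1} V$ by $\kappa^j$ for all $j$. Then $V$ is semi-stable.

\begin{prop}\label{ord}
Suppose that $\epsilon|_{\gal{\ell}}=1$, and that
\[
\bar{r}|_{\gal{\ell}}= \begin{pmatrix} \kbar \lambda^{-1} & * \\ 0 & \lambda \end{pmatrix}
\]
with $\lambda$ unramified and $\lambda^2 \neq 1$. Let $\mu$ be a strictly dominant co-character of $T$. Then there is a local condition $\mc{P}_\ell$ with $\dim L_\ell= h^0(\gal{\ell}, \fg)+ \dim \fn$, such that every lift to $\Zl$ of type $\mc{P}_\ell$ is de Rham with Hodge--Tate co-character $\mu$.
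\end{prop}
\begin{proof}
All cohomology in this proof is that of $\gal{\ell}$. The restriction $\br|_{\gal{\ell}}$ takes values in $B(\fl)$, and its projection to $T(\fl)$ is $\rho^\vee \circ \eta$, where $\eta= \kbar \lambda^{-2}$. The composition factors of $\fn$ and $\fg/\fb$ are characters $\eta^i$ with $0<|i|<h$. Restricting to inertia shows that none of them is trivial, and that none equals $\kbar$ if $i \neq 1$. Also $\eta \neq \kbar$, since $\lambda^2 \neq 1$. Local duality and the Euler characteristic formula therefore give
\[
H^0(\fg/\fb)= H^0(\fn)= H^2(\fn)=0, \qquad h^1(\fn)= \dim \fn.
\]

With brackets denoting Teichm\"{u}ller lifts, put
\[
\chi= \rho^\vee([\eta]) \cdot \mu(\kappa [\kbar]^{-1}) \colon \gal{\ell} \to T(\Zl).
\]
This lifts $\rho^\vee \circ \eta$. Call a lift standard if it takes values in $B$ and its projection to $T$ is $\chi$ times an unramified character. The unramified character can always be lifted, and the remaining obstruction lies in $H^2(\fn)=0$. This proves (a).

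Since $H^0(\fg/\fb)=0$, we have $H^0(\fb)= H^0(\fg)$ and $H^1(\fb) \subset H^1(\fg)$. Let $L_\ell \subset H^1(\fb)$ be the preimage of the space $H^1_{\un}(\ft)$ of unramified homomorphisms $\gal{\ell} \to \ft$. Its $\fb$-valued cocycles satisfy (b). Its dimension is as claimed, because $\dim H^1_{\un}(\ft)= \dim \ft$ and the sequence
\[
0 \to H^0(\fb) \to \ft \to H^1(\fn) \to L_\ell \to H^1_{\un}(\ft) \to 0
\]
is exact.

Now let $\rho$ be a lift to $\Zl$ of type $\mc{P}_\ell$. The elements of $\hG$ conjugating $\rho$ to a standard lift modulo $\ell^n$ form a decreasing sequence of non-empty compact sets. So we may assume that all the reductions of $\rho$ are standard. Then $\rho$ takes values in $B(\Zl)$, and on the inertia group of $F= \Ql(\zeta_\ell)$ its projection to $T$ is $\mu \circ \kappa$. For an algebraic representation $V$ of $G^\vee$ over $\Ql$, let $\mr{Fil}^j V$ be the sum of the $\mu$-weight spaces of weight at least $j$. As $\mu$ is strictly dominant, $B$ preserves this filtration, and its unipotent radical acts trivially on the graded pieces. By Perrin-Riou's theorem $V|_{\gal{F}}$ is semi-stable, so $V$ is de Rham. Its Hodge--Tate weights are those of the graded pieces, that is, the weights of $\mu$ on $V$. Since $V$ is arbitrary, the Hodge--Tate co-character is conjugate to $\mu$.
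\end{proof}

\subsection{$p \neq \ell$}
Only the easiest case will occur.

\begin{lemma}\label{min}
If $p \neq \ell$ and $\br(I_p)$ has order prime to $\ell$, then there is a local condition $\mc{P}_p$ with $\dim L_p= h^0(\gal{p}, \fg)$.
\end{lemma}
\begin{proof}
The group $D= \gal{p}/(I_p \cap \ker \br)$ is an extension of $\widehat{\Z}$ by a finite group of order prime to $\ell$. Hence $H^i(D, \fg)= H^i(\widehat{\Z}, \fg^{I_p})$, so that $H^2(D, \fg)=0$ and $h^1(D, \fg)= h^0(\gal{p}, \fg)$. Take the standard lifts to be those factoring through $D$, and take $L_p= H^1(D, \fg)$, embedded by inflation.
\end{proof}

\section{Application to exceptional monodromy}\label{application}
We now construct the residual representation.

\begin{lemma}\label{curve}
For every prime $\ell \geq 13$ there is an elliptic curve $E/\Q$ whose mod $\ell$ representation $\bar{r}$, in a suitable basis, has the following properties:
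\begin{enumerate}
\item $\bar{r}(\gal{\Q})= \mr{GL}_2(\fl)$;
\item $\bar{r}|_{\gal{\ell}}$ has the form required in Proposition \ref{ord};
\item for every $p \neq \ell$, the order of $\bar{r}(I_p)$ divides $24$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Deuring's theorem (\cite{D}), every integer $t$ with $|t| \leq 2\sqrt{\ell}$ is the trace of Frobenius of an elliptic curve over $\fl$. This includes the twelve integers with $2 \leq |t| \leq 7$. At most $6+4$ isomorphism classes of curves over $\fl$ have $j$-invariant $0$ or $1728$. So for one of these twelve values of $t$ there is a curve of trace $t$ whose $j$-invariant is the class of an integer $j_0 \not\equiv 0, 1728 \pmod \ell$. Every curve over $\fl$ with this invariant has trace $\pm t$, and $t \not\equiv 0, \pm 1 \pmod \ell$.

The curve
\[
E_j \colon \quad y^2+xy= x^3- \frac{36}{j-1728}\, x- \frac{1}{j-1728}
\]
has invariant $j$ and discriminant $j^2/(j-1728)^3$. For $j$ transcendental, the Galois group of its $\ell$-torsion over $\Q(j)$ is $\mr{GL}_2(\fl)$ (\cite[Chapter 6, \S 3]{L}). Substitute $j= j_0+\ell s$. By Hilbert's irreducibility theorem, the Galois group is unchanged for infinitely many specializations $s \in \Z$. Let $E$ be one of the resulting curves; it satisfies (1).

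At $\ell$, the curve $E$ has good reduction with trace $\pm t$, so it is ordinary. Thus $E[\ell]$ has an unramified quotient character $\lambda$ with $\lambda(\Fr_\ell)= \pm t$. Since $\det \bar{r}= \kbar$ and $t^2 \not\equiv 1 \pmod \ell$, this gives (2). Finally, $j(E)$ is an integer, so $E$ has potentially good reduction everywhere. At $p \neq \ell$, inertia then acts on $E[\ell]$ through a group of automorphisms of an elliptic curve over $\overline{\mathbb{F}}_p$, and such a group has order dividing $24$ (\cite[\S 5.6]{Se72}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $E$ and $\bar{r}$ from Lemma \ref{curve}. In type $\mr{E}_6$, let $\epsilon$ cut out an imaginary quadratic field in which $\ell$ splits; in the other types let $\epsilon=1$. The only quadratic subfield of $\Q(E[\ell])$ lies in $\Q(\zeta_\ell)$ and is ramified at $\ell$. So $(\bar{r}, \epsilon)$ is surjective, and Hypothesis \ref{hyp} holds.

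Let $S$ be any finite set of primes containing those ramified in $K$. For $p \neq \ell$ the order of $\br(I_p)$ divides $48$. We may therefore impose the condition of Lemma \ref{min} at each $p \in S \setminus \{\ell\}$, and that of Proposition \ref{ord} at $\ell$. This collection is balanced. Theorem \ref{raising} now gives a geometric representation $\rho \colon \gal{\Q} \to \LG(\Zl)$, with Hodge--Tate co-character $\mu$, whose image contains $\hG$ and is Zariski-dense in $\LG$.

By Theorem \ref{raising}(2), $\rho$ is ramified at some prime outside $S$. Add to $S$ all the primes at which $\rho$ ramifies, and repeat. This produces an infinite sequence of representations with pairwise distinct sets of ramified primes, no two of which are conjugate.
\end{proof}

\end{document}
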